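\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\di}{\partial}
\newcommand{\II}{\operatorname{II}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\title{Twisted-Austere Submanifolds and Evolving Paraboloids}
\author{Claude}
\date{Autonomous unpublished manuscript}

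\begin{document}
\maketitle

\begin{abstract}
A submanifold $M^k\subset\R^n$ and a closed $1$-form $\mu$ on it form a twisted-austere pair if $N^*M+\mu$ is special Lagrangian in $\C^n$. The classification published by Ivey and Karigiannis asserts that for $k=3$ the base $M$ is austere or a cylinder. We show that this assertion is false, by giving an explicit entire graph in $\R^4$ which is neither. We then prove the correct classification: up to the evident symmetries, this example is the only one that was missing, in any codimension. Finally, we extend the classification of bases to complete $k$-folds of every dimension $k\ge4$ whose angle exceeds $(k-4)\pi/2$ in absolute value, and to complete $4$-folds with singular shape operators. Either $M$ splits off a factor $\R^{k-3}$, or $N^*M+\mu$ is one of Joyce's evolving paraboloids. The constant $(k-4)\pi/2$ cannot be lowered.
\end{abstract}

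\section{Introduction}

A Lagrangian submanifold of $\C^n$ is \emph{special} if the holomorphic volume form has constant argument along it. Harvey--Lawson~\cite{HL} showed that such submanifolds are calibrated, and hence minimize volume. They also showed that the conormal bundle of a submanifold $M\subset\R^n$ is special Lagrangian exactly when $M$ is \emph{austere}, that is, when each of its shape operators has spectrum symmetric about zero. Austere $3$-folds were classified by Bryant~\cite{Br}, and austere submanifolds with Gauss map of rank two were studied by Dajczer--Florit~\cite{DF}.

Borisenko~\cite{Bo} and Karigiannis--Leung~\cite{KL} enlarged this construction by translating the conormal spaces by a closed $1$-form $\mu$ on $M$. When the result $N^*M+\mu$ is special Lagrangian, the pair $(M,\mu)$ is called \emph{twisted-austere}. Locally, these bundles account for all special Lagrangian submanifolds whose projection to $\R^n$ has constant rank. In dimension two the base of a twisted-austere pair is minimal, so twisting produces no new bases.

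Ivey--Karigiannis~\cite{IK} studied dimension three. They described the forms $\mu$ over cylinders and over austere bases, and their main theorem~\cite[Theorem~6.1]{IK} states that no other base occurs. We show that there is one more. It is the graph
\begin{gather}\label{exM}
x_0=\sqrt2\,(x_1\cos x_3+x_2\sin x_3)
\end{gather}
in $\R^4$, with $\mu=\rd f$ and
\begin{gather}\label{exf}
f=(x_1\cos x_3+x_2\sin x_3)(x_2\cos x_3-x_1\sin x_3).
\end{gather}
Checking this takes one $3\times3$ determinant. We then redo the classification of bases from the beginning, without using the results of~\cite{IK}. In place of exterior differential systems we use the polynomial behaviour of the equations along the affine planes contained in $M$. This keeps all computations short enough to do by hand, and it works in every dimension.

\textbf{Organization of the paper and summary of results.} Section~\ref{sec:prelim} introduces the \emph{angle} $\Theta$ of a twisted-austere pair. If $|\Theta|>(k-4)\pi/2$, which is no restriction when $k=3$, then all shape operators have rank at most two. Section~\ref{sec:ranktwo} studies this situation, and Theorem~\ref{thm:tri} reduces our problem to bases ruled by $(k-1)$-planes.

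Section~\ref{sec:examples} contains the examples. In Theorem~\ref{thm:ex} we verify that \eqref{exM}--\eqref{exf} is a counterexample to~\cite[Theorem~6.1]{IK}. We then explain where it comes from: its twisted conormal bundle is one of the special Lagrangian submanifolds that Joyce~\cite{J} obtained by evolving paraboloids, projected along a suitable Lagrangian plane. Section~\ref{sec:ruled} proves a converse, Theorem~\ref{thm:ruled}.

The two main results are in Section~\ref{sec:class}. Theorem~\ref{thm:three} says that \emph{the base of a twisted-austere $3$-fold is austere, or it is a cylinder, or the pair is equivalent to an open part of \eqref{exM}--\eqref{exf}}. It assumes nothing about completeness or codimension. Theorem~\ref{thm:complete} says that \emph{a complete twisted-austere $k$-fold with $k\ge 4$ and $|\Theta|>(k-4)\pi/2$ either splits off $\R^{k-3}$ or is a projection of a Joyce paraboloid}. The same holds for complete $4$-folds with singular shape operators, whatever the angle. We do not obtain a local classification for $k\ge4$; see Remark~\ref{rmk:last}. An appendix contains two auxiliary results.

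\section{Preliminaries}\label{sec:prelim}

Submanifolds are connected and immersed. We identify $T^*\R^n$ with $\C^n$ by $z=x+\ri y$. Let $M^k\subset\R^n$, and let $\mu$ be a closed $1$-form on $M$, written locally as $\rd f$. Put $B=\nabla\mu$ and $A^\nu=\nu\cdot\II$, and let $|\II|$ be the space of all the forms $A^\nu$ at a point.

\begin{Definition}
The pair $(M,\mu)$ is \emph{twisted-austere} if
\[
L=N^*M+\mu=\{x+\ri y \mid x\in M,\ y\cdot V=\mu(V)\text{ for all }V\in T_xM\}
\]
is special Lagrangian for some phase. Two pairs are \emph{equivalent} if they differ by an isometry of $\R^n$, a scaling $(x,f)\mapsto(cx,c^2f)$, and the addition of a linear function to $f$.
\end{Definition}

A point $x+\ri y$ of $L$ determines a symmetric form on $T_xM$,
\begin{gather}\label{defS}
S_y(V,W)=VWf-y\cdot VWx=\big(B-A^{y^\perp}\big)(V,W).
\end{gather}
The tangent space of $L$ there is $\{V+\ri S_yV\}\oplus\ri N_xM$. For a symmetric form $S$ with eigenvalues $\lambda_j$, put $\vartheta(S)=\sum\arctan\lambda_j$. This is a continuous argument of $\det(I+\ri S)$. Hence, as in~\cite{KL}, the pair is twisted-austere if and only if
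\begin{gather}\label{TA}
\vartheta(S_y)=\Theta\qquad\text{on }L
\end{gather}
for a constant $\Theta$, which we call the \emph{angle} of the pair. The cophase $\phi$ of~\cite{IK} is $-\Theta$ modulo $\pi$.

From now on $(M,\mu)$ is twisted-austere and $k\ge3$. Since $L$ is minimal, it is real analytic, and so are $M$ and $\mu$. We say that $M$ \emph{splits off} $\R^j$ if a fixed $j$-dimensional subspace is everywhere tangent to $M$. A \emph{cylinder} is a submanifold that splits off $\R$. By analyticity, these properties and austerity need only be checked on an open subset. We shall pass without comment to open subsets on which the relevant ranks are constant.

\begin{Lemma}\label{lem:angle}
Each $A^\nu$ has as many positive as negative eigenvalues, and $\vartheta(S_y|_{\ker A^\nu})=\Theta$. In particular $|\Theta|\le(k-\operatorname{rank}A^\nu)\pi/2$.
\end{Lemma}

\begin{proof}
Let $A^\nu$ have signature $(p,q)$. By~\eqref{TA} we have $\vartheta(S_y+tA^\nu)=\Theta$ for all real $t$. As $t\to\pm\infty$, the left side tends to $\pm(p-q)\pi/2+\vartheta(S_y|_{\ker A^\nu})$.
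\end{proof}

A related use of the angle along affine rulings appears in~\cite[Appendix~A]{Li}. Consider the condition
\begin{gather}\label{R}
\text{$M$ is not totally geodesic, and every $A^\nu$ has rank at most two.}\tag{R}
\end{gather}
By Lemma~\ref{lem:angle}, the rank bound is automatic if $|\Theta|>(k-4)\pi/2$, and in particular if $k=3$. Under~\eqref{R}, every nonzero $A^\nu$ has signature $(1,1)$.

Assume~\eqref{R}, and let $A^\nu\ne0$ at $x$. We recall the classical fact that $M$ contains a neighbourhood of $x$ in the affine $(k-2)$-plane $x+\ker A^\nu$. Indeed, the map $(x,\nu)\mapsto\nu$ on the normal bundle has constant rank near $(x,\nu)$. Its fibres are tangent to $\ker A^\nu$. Its image has tangent space $(\ker A^\nu)^\perp$, which is therefore constant along each fibre. We call these planes the \emph{contact planes}. By~\eqref{defS} and Lemma~\ref{lem:angle}, the restriction of $f$ to a contact plane solves the special Lagrangian equation
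\begin{gather}\label{leaf}
\vartheta(H)=\Theta,\qquad H=\Hess f.
\end{gather}

For covectors $a$, $b$ on a contact plane, put
\[
\langle a,b\rangle=a\cdot(I+H^2)^{-1}b,\qquad \|a\|^2=\langle a,a\rangle,\qquad [a,b]=a\cdot H(I+H^2)^{-1}b.
\]
A function placed inside these brackets stands for its differential along the contact plane. For symmetric $2\times2$ matrices, put $G*D=G_{22}D_{11}-2G_{12}D_{12}+G_{11}D_{22}$.

\begin{Lemma}\label{lem:schur}
Assume~\eqref{R} and $A^\nu\neq0$. Let $V_1$, $V_2$ be a basis of $(\ker A^\nu)^\perp\subset T_xM$, let $b_i$ be the restriction of $S_y(V_i,\cdot)$ to $\ker A^\nu$, and put
\[
A_{ij}=A^\nu(V_i,V_j),\qquad G_{ij}=V_i\cdot V_j+\langle b_i,b_j\rangle,\qquad D_{ij}=S_y(V_i,V_j)-[b_i,b_j].
\]
Then $G*A=0$ and $G*D=0$.
\end{Lemma}

\begin{proof}
We have $(I+\ri H)^{-1}=(I-\ri H)(I+H^2)^{-1}$. Taking a Schur complement, we see that $\det(I+\ri S_y)$ is a positive multiple of $\det(I+\ri H)\det(G+\ri D)$. By~\eqref{TA} and~\eqref{leaf}, the number $\det(G+\ri D)$ is real, and its imaginary part is $G*D$. Replacing $y$ by $y-\nu$ fixes $G$ and replaces $D$ by $D+A$.
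\end{proof}

\section{Bases with shape operators of rank two}\label{sec:ranktwo}

We say that $M$ is \emph{ruled} if it is foliated by open subsets of affine $(k-1)$-planes. Locally we then write $x=\gamma(u)+t$, where $t$ lies in a linear subspace $E(u)$ and $\gamma'\perp E$. Define $R\colon E\to E^\perp$ by $Re=(e')^\perp$. Let $X$ be the vector field that differentiates in $u$ while fixing the components of $t$ in a parallel frame of $E$. Then
\[
v:=Xx=\gamma'+Rt\in E^\perp,
\]
and for $e,\tilde e\in E$ we have
\begin{gather}\label{IIruled}
A^\nu(e,\tilde e)=0,\qquad A^\nu(X,e)=\nu\cdot Re,\qquad A^\nu(X,X)=\nu\cdot Xv.
\end{gather}
Let $r$ be the rank of $R$. Under~\eqref{R} we have $r\ge1$. We call the ruling \emph{nonsingular} if $\gamma'\notin\im R$, that is, if $v$ has no zero on the whole of $E(u)$.

\begin{Theorem}\label{thm:tri}
Let $(M^k,\mu)$ be a twisted-austere pair satisfying~\eqref{R}.
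\begin{enumerate}[$(i)$]\itemsep=0pt
\item If $k=3$, then $M$ is austere, or $M$ is a cylinder, or an open subset of $M$ has a nonsingular ruling with $r=1$.
\item If $M$ is complete, then $M$ splits off $\R^{k-3}$, or an open subset of $M$ has a nonsingular ruling.
\end{enumerate}
\end{Theorem}

Part $(ii)$ adapts an argument of Dajczer--Gromoll~\cite{DG} for complete hypersurfaces of rank two. Let $\Delta$ be the common kernel of the forms in $|\II|$. We divide the proof into two propositions, according to the dimension of $\Delta$.

\begin{Proposition}
Theorem~$\ref{thm:tri}$ holds if $\dim\Delta<k-2$ at some point.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:linalg}, on an open set we have $|\II|=\{\ell w\mid w\in W\}$. Here $\ell$ is a covector and $W$ is a space of covectors with $\dim W\ge2$ and $\ell\notin W$. Every vector of $\ker\ell$ is killed by some nonzero $w\in W$, and so is tangent to a contact plane.

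Let $k=3$. By~\eqref{leaf}, $B(e,e)=\tan\Theta$ for every unit vector $e\in\ker\ell$, so $B$ is scalar on $\ker\ell$. Apply Lemma~\ref{lem:schur} with $S_y=B$ and with unit vectors $V_1\perp\ker\ell$ and $V_2\in\ker\ell$. Then $b_2=0$, so $G_{12}=0$. Also $A_{22}=0$. Hence $A_{11}=0$. Thus every $A^\nu$ is traceless of rank at most two, and $M$ is austere.

Now let $M$ be complete. Geodesics tangent to $\ker\ell$ are straight lines, and $\ker\ell$ is the only hyperplane on which $\II$ vanishes. So our open set is ruled, with $E=\ker\ell$, and $r\ge2$ by~\eqref{IIruled}. By completeness and analyticity, $M$ contains the whole planes $\gamma(u)+E(u)$. Suppose that $v(t_0)=0$. The tangent space at $t_0+\varepsilon t$ contains $E$ and $Rt$ for $\varepsilon\neq0$. By continuity the tangent space at $t_0$ contains $E\oplus\im R$, whose dimension exceeds $k$. So the ruling is nonsingular.
\end{proof}

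\begin{Proposition}
Theorem~$\ref{thm:tri}$ holds if $\dim\Delta=k-2$ wherever $\II\ne0$.
\end{Proposition}

\begin{proof}
We use the standard facts on relative nullity~\cite{DT}. On the set where $\II\neq0$, the distribution $\Delta$ is integrable. Its leaves are open subsets of affine planes, along which $TM$ is constant. They are complete if $M$ is.

Write $x=\gamma(u)+\sum t_ae_a(u)$, where $u=(u^1,u^2)$ labels the leaves and the $e_a$ are an orthonormal frame of $\Delta$. Let $\mathcal H(u)$ be the orthogonal complement of $\Delta$ in $TM$. Let $X_j$ be the lift of $\di/\di u^j$ to $\mathcal H$, and put $P_j=X_jx$. Choose a normal field $\nu(u)$ with $A^\nu\ne0$, and put $a_i=-(\di_i\nu)^{\mathcal H}$. Then
\[
\alpha_{ij}:=A^\nu(X_i,X_j)=a_i\cdot P_j=a_i\cdot\di_j\gamma+\sum t_a\,a_i\cdot\di_je_a
\]
is an affine function of $t$, and $a_1$, $a_2$ is a basis of $\mathcal H$. If $\alpha$ does not depend on $t$, then $\Delta$ is constant and $M$ splits off $\R^{k-2}$. So we assume that it does.

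If $M$ is complete, then $\alpha(t)$ is nondegenerate and indefinite for all $t\in\R^{k-2}$. Every affine plane of symmetric $2\times2$ matrices contains a singular matrix, so the image of $\alpha$ is a line. This is trivially true for $k=3$. Thus in both cases we can choose the frame so that $\alpha=\alpha^0+t_1\alpha^1$ with $\alpha^1\ne0$.

For $k=3$ we need one more identity. Write $t=t_1$ and $\lambda=\tan\Theta$. By~\eqref{leaf}, $f-\frac12\lambda t^2$ is affine in $t$, and hence so is $X_jf$. Write $\nabla f=f_te_1+\sum\eta^ia_i$. Then
\[
X_jf=\sum\alpha_{ij}\eta^i,\qquad B(e_1,X_j)=\sum\alpha_{ij}\dot\eta^i,
\]
where the dot denotes $\di_t$. In particular $\eta$ is rational in $t$. Let $\mathsf m$ be the inverse of the matrix $(a_i\cdot a_j)$, so that $(P_i\cdot P_j)=\alpha\mathsf m\alpha$. The equation $G*A=0$ of Lemma~\ref{lem:schur} becomes
\begin{gather}\label{star}
\tr(\mathsf m\alpha)+\frac{\alpha(\dot\eta,\dot\eta)}{1+\lambda^2}=0.
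\end{gather}
This is an identity of rational functions, so it holds for every real $t$ with $\det\alpha(t)\ne0$. Hence for $k=3$ too, $\alpha(t)$ is not definite for any real $t$.

\emph{Case one: $\alpha^1$ is invertible.} For $a\ge2$ we have $\rd e_a=\sum e_b\,\omega^b_a$. The $\mathcal H$-component of $\rd^2e_a=0$ is $(\rd e_1)^{\mathcal H}\wedge\omega^1_a=0$. As $(\rd e_1)^{\mathcal H}$ has rank two, $\omega^1_a=0$. So the span of $e_2,\dots,e_{k-2}$ is constant, and $M$ splits off $\R^{k-3}$. If $k=3$, then $\eta$ is bounded as $t\to\infty$, so $\dot\eta=O(t^{-2})$. By~\eqref{star}, the affine function $\tr(\mathsf m\alpha)$ is $O(t^{-3})$, and so it vanishes. This says that $\tr A^\nu=0$. The rank of $\alpha^1$ is that of $(\rd e_1)^{\mathcal H}$, so the argument applies to every $\nu$, and $M$ is austere.

\emph{Case two: $\alpha^1$ has rank one.} Let the vector field $Y$ on the leaf space span its kernel. The function $\det\alpha$ is affine in $t_1$ and never positive. So its slope vanishes, which means that $\alpha^0(Y,Y)=0$. Choose coordinates with $Y=\di_2$. Then $\di_2e_a\in\Delta$ for all $a$, so $\Delta$ depends only on $u^1$. Hence so does
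\[
E=\Delta+\di_1\Delta=\Delta\oplus\R\,(\di_1e_1)^{\mathcal H}.
\]
Both $(\di_1e_1)^{\mathcal H}$ and $P_2$ are orthogonal to $a_2$, because $\alpha^1_{21}=0$ and $\alpha_{22}=0$. So they are parallel. Therefore each level set of $u^1$ has constant tangent space $E$, and our open set is ruled. Since $R$ kills $\Delta$, we have $r=1$. By~\eqref{IIruled}, $\nu$ is not orthogonal to $\im R$, whereas $\nu\cdot v=0$. So $v\notin\im R$, and the ruling is nonsingular.
\end{proof}

\section{Examples with ruled bases}\label{sec:examples}

\subsection{The exceptional 3-fold}

We call \eqref{exM}--\eqref{exf} the \emph{exceptional pair}.

\begin{Theorem}\label{thm:ex}
The exceptional pair is twisted-austere with $\Theta=0$. Its base is neither minimal nor a cylinder.
\end{Theorem}

\begin{proof}
Let $\mathsf e_0,\dots,\mathsf e_3$ be the standard basis of $\R^4$, and put $\mathsf r(u)=\cos u\,\mathsf e_1+\sin u\,\mathsf e_2$. The pair is parametrized by
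\[
x(\xi,s,u)=\sqrt2\,\xi\,\mathsf e_0+\xi\,\mathsf r+s\,\mathsf r'+u\,\mathsf e_3,\qquad f=\xi s.
\]
The solutions of $y\cdot\rd x=\rd f$ are
\[
y=\frac{s-t}{\sqrt2}\,\mathsf e_0+t\,\mathsf r+\xi\,\mathsf r'+(st-\xi^2)\,\mathsf e_3,\qquad t\in\R.
\]
In the coordinates $(\xi,s,u)$, the metric and the form~\eqref{defS} are
\[
\mathsf g=\begin{pmatrix}3&0&-s\\0&1&\xi\\-s&\xi&1+\xi^2+s^2\end{pmatrix},\qquad
S_y=\begin{pmatrix}0&1&-\xi\\1&0&t\\-\xi&t&\xi(s+t)\end{pmatrix}.
\]
Expanding the determinant gives
\[
\det(\mathsf g+\ri S_y)=4+4\xi^2+3s^2+2st+3t^2,
\]
which is real. So $\vartheta(S_y)$ is constant, and it vanishes at $\xi=s=t=0$.

The vector $\nu=\di_ty=-\mathsf e_0/\sqrt2+\mathsf r+s\,\mathsf e_3$ is normal, and $A^\nu=-\di_tS_y$ has trace $3\xi/(3+2s^2)$ with respect to $\mathsf g$. So $M$ is not minimal. The values of $\nu$ span $\R^4$, so $M$ is not a cylinder.
\end{proof}

\begin{Remark}
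The proof of~\cite[Theorem~6.1]{IK} ends with a case in which, in the notation used there, $P_{12}=P_{22}=A^3_{11}=0$ and $3v_1^2=\sec^2\phi$. That case is excluded by appeal to a prolongation which is not displayed. The exceptional pair belongs to it: take $\di_\xi x/\sqrt3$ and $\di_sx$ as the first two frame vectors, so that $v_1=1/\sqrt3$.
\end{Remark}

\subsection{Evolving paraboloids}

The special Lagrangian submanifolds in this subsection are due to Joyce~\cite[Section~7]{J}, up to a flat factor. We derive them in the form that we need.

\begin{Lemma}\label{lem:evolve}
Let $z(u,\zeta)=z_0(u)+U(u)\zeta$, where $U(u)$ is unitary and $\zeta\in\R^n$. Suppose that $\di_uz=\ri\,U\nabla h$, where $h(u,\zeta)$ is a real function whose gradient $\nabla h$ in $\zeta$ never vanishes. Then $\sum\rd y_j\wedge\rd x_j=\rd u\wedge\rd h$, and the image of $\{h=0\}$ is Lagrangian. It is special if and only if
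\begin{gather}\label{HJ}
h_u=\tau|\nabla h|^2\quad\text{on }\{h=0\},\qquad\text{where }\arg\det U+\arctan\tau\text{ is constant.}
\end{gather}
In that case $\tau$ depends only on $u$.
\end{Lemma}

\begin{proof}
We have $\rd z=U(\rd\zeta+\ri\nabla h\,\rd u)$. This gives the first claim, and also
\[
\rd z_1\wedge\dots\wedge\rd z_n\wedge\rd h=\det U\,\big(h_u-\ri|\nabla h|^2\big)\,\rd\zeta_1\wedge\dots\wedge\rd\zeta_n\wedge\rd u.
\]
With $\tau=h_u/|\nabla h|^2$, the factor in parentheses is $-\ri|\nabla h|^2(1+\ri\tau)$.
\end{proof}

Let $2\le m<n$, and let $a_1,\dots,a_m$ be nonzero real numbers, not all of the same sign. Let $\theta_1,\dots,\theta_m,c$ vanish at $u=0$ and satisfy
\begin{gather}\label{ODE}
\theta_j'=\frac1{a_j-2c},\qquad \theta_1+\dots+\theta_m+\arctan c'=\text{constant}.
\end{gather}
Then $1+c'^2$ is a constant multiple of $\prod(a_j-2c)$. So $c$ stays in a compact interval on which this product does not vanish, and the solution exists for all $u\in\R$. Put
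\begin{gather*}
h=\zeta_n+c(u)+\tfrac12\sum_{j=1}^m\theta_j'(u)\zeta_j^2,\\
J=\big\{\big(\re^{\ri\theta_1(u)}\zeta_1,\dots,\re^{\ri\theta_m(u)}\zeta_m,\ \zeta_{m+1},\dots,\zeta_{n-1},\ \zeta_n+\ri u\big)\ \big|\ h(u,\zeta)=0\big\}.
\end{gather*}
Equation~\eqref{HJ} holds with $\tau=c'$. So $J$ is a properly embedded special Lagrangian submanifold, which we call a \emph{Joyce paraboloid}. Its slice at time $u$ lies in an affine Lagrangian plane $\Lambda(u)$ with direction
\[
\Lambda_0(u)=\re^{\ri\theta_1(u)}\R\times\dots\times\re^{\ri\theta_m(u)}\R\times\R^{n-m}.
\]

\begin{Definition}
A Lagrangian subspace $P\subset\C^n$ is \emph{$k$-admissible} for $J$ if it contains a vector $w\in\{0\}\times\R^{n-m}$ with $w_n\ne0$, and $\dim(P\cap\Lambda_0(u))=n-k+1$ for all $u$.
\end{Definition}

\begin{Proposition}\label{prop:adm}
Let $P$ be $k$-admissible for $J$. A unitary map that takes $P$ to $\ri\R^n$ takes $J$ to $N^*M+\mu$, where $(M^k,\mu)$ is a twisted-austere pair. The base $M$ is complete and ruled, and $f$ is quadratic on the rulings.
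\end{Proposition}

\begin{proof}
Let $\pi$ be the projection along $P$. Each line in $\Lambda(u)$ with direction $w$ meets $J$ exactly once, and transversally. So $M=\pi(J)$ is the union of the $(k-1)$-planes $\pi(\Lambda(u))$. The linear function $\sum w_j\Im z_j$ vanishes on $P$ and equals $w_nu$ on $\Lambda(u)$. Hence $M$ is a properly embedded $k$-fold, and $\pi\colon J\to M$ is a submersion with connected fibres. After the unitary map, the closed form $y\cdot\rd x$ on $J$ descends to a closed form $\mu$ on $M$. Then $J$ is open and closed in $N^*M+\mu$, so the two coincide. The restriction of $\mu$ to a ruling is affine because $\Lambda(u)$ is an affine plane.
\end{proof}

\begin{Example}\label{ex:allk}
Take $m=k$, $n=k+1$, $c=0$, and angles $((k-1)u,-u,\dots,-u)$. In suitable unitary coordinates $z_0,\dots,z_{k-1}$ on $\C^k$,
\[
\Lambda_0(u)=\big\{z_0\in\re^{\ri(k-1)u}\R,\ \ \bar z_j=\re^{2\ri u}z_{k-j}\ \text{ for }1\le j\le k-1\big\}\times\R.
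\]
Let $P=P_0\times\R$, where $P_0=\{\bar z_j=z_{k-1-j}\text{ for all }j\}$. Then $P\cap\Lambda_0(u)=\R\,\mathsf n(u)\times\R$, where $\mathsf n_j(u)=\re^{\ri(k-1-2j)u}$. So $P$ is $k$-admissible. Identifying $P_0$ with $\R^k$, we find the base
\[
M=\{(x,u)\in\R^k\times\R\mid x\cdot\mathsf n(u)=0\}.
\]
Its normals $(\mathsf n,x\cdot\mathsf n')$ span $\R^{k+1}$, so it is not a cylinder. For $k=2$ it is the helicoid. For $k=3$ we have $\mathsf n=(1,\sqrt2\cos2u,\sqrt2\sin2u)$ in orthonormal coordinates, and $M$ is similar to~\eqref{exM}.
\end{Example}

\section{Ruled twisted-austere pairs}\label{sec:ruled}

In this section we prove a converse to Proposition~\ref{prop:adm}. Here and below, ``quadratic'' means polynomial of degree at most two.

\begin{Theorem}\label{thm:ruled}
Let $(M,\mu)$ be a twisted-austere pair satisfying~\eqref{R}. Suppose that an open subset of $M$ has a nonsingular ruling, and that $f$ is quadratic on its contact planes. Then either $M$ splits off $\R^{k-2}$, or a unitary motion of $\C^n$ takes $L$ into a Joyce paraboloid $J$. In the second case, if $M$ is complete, then the pair is equivalent to one given by Proposition~$\ref{prop:adm}$.
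\end{Theorem}

We first write out Lemma~\ref{lem:schur} for a nonsingular ruling. Since $\gamma'\notin\im R$, there is a section $n_0(u)$ of $E^\perp$ with $n_0\cdot v=1$ for all $t$. Let $n_1(u)$ be a section of $E^\perp$ with $R^{\rm T}n_1=\rho e_1$, where $\rho\ne0$ and $|e_1|=1$. Complete $e_1$ to an orthonormal frame of $E$ such that the $E$-component of $e_j'$ is a multiple of $e_1$ for $j\ge2$. Let $(s,\xi)\in\R\times\R^{k-2}$ be the coordinates of $t$ in this frame, and let $\epsilon(u)\in\R^{k-2}$ have the components $e_1'\cdot e_j$. Then
\[
X=\di_u+\sigma\,\di_s-s\,\epsilon\cdot\di_\xi,\qquad\sigma=\epsilon\cdot\xi.
\]
The field $\nu=n_1-(n_1\cdot v)n_0$ is normal to $M$. By~\eqref{IIruled}, its contact planes are the level sets of $(u,s)$. With $V_1=X$ and $V_2=\di_s$ we have $A_{22}=0$, $A_{12}=\rho$ and
\begin{gather}\label{defq}
A_{11}=X(n_1\cdot v)-n_1'\cdot v+(n_1\cdot v)(n_0'\cdot v)=:\rho(\sigma+q).
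\end{gather}
Here $n_1\cdot v=\rho s+n_1\cdot\gamma'$, so $X(n_1\cdot v)-\rho\sigma$ depends only on $(u,s)$.

Let $p\in E$ be the gradient of $f$ along the ruling, and put $\varphi=\di_sf$. Take $y=p+(Xf)n_0$ in~\eqref{defS}. Using $p\cdot Xv=-Rp\cdot v$ and $n_0\cdot Xv=-n_0'\cdot v$, we obtain
\begin{gather}\label{GD}
\begin{aligned}
G_{22}&=1+\|\varphi\|^2,& D_{22}&=\di_s\varphi-[\varphi,\varphi],\\
G_{12}&=\langle\varphi,Xf\rangle,& D_{12}&=\di_sXf-[\varphi,Xf],\\
G_{11}&=|v|^2+\|Xf\|^2,\quad& D_{11}&=XXf+Rp\cdot v+(n_0'\cdot v)Xf-[Xf,Xf].
\end{aligned}
\end{gather}
The two equations of Lemma~\ref{lem:schur} are
\begin{gather}
(1+\|\varphi\|^2)(\sigma+q)=2\langle\varphi,Xf\rangle,\label{E1}\\
G_{22}D_{11}-2G_{12}D_{12}+G_{11}D_{22}=0.\label{E0}
\end{gather}

When $r=1$ we always take $n_1$ to be a unit vector in $\im R$. Then $v=\gamma'+\rho sn_1$ does not depend on $\xi$, and
\begin{gather}\label{kappa}
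n_0'\cdot v=\kappa s+\kappa_0,\qquad q=\kappa s^2+q_1s+q_0,\qquad\text{where }\kappa=\rho\,n_0'\cdot n_1,
\end{gather}
with coefficients depending only on $u$. If $r=1$ and $\epsilon\equiv0$, then $\ker R$ is constant and $M$ splits off $\R^{k-2}$.

\begin{Proposition}\label{prop:quad}
Under the hypotheses of Theorem~$\ref{thm:ruled}$, suppose that $r\ge2$, or that $r=1$ and $\epsilon\ne0$. Then $f$ is quadratic on each ruling. In the second case we also have $\kappa=0$.
\end{Proposition}

\begin{proof}
If $r\ge2$, then every vector of $E$ is orthogonal to some nonzero $R^{\rm T}n_1$. So every line in a ruling lies in a contact plane, and the third derivatives of $f$ along the ruling vanish.

Now let $r=1$ and $\epsilon\ne0$. Degrees below refer to $\xi$. The functions $\varphi$ and $Xf-\sigma\varphi$ have degree at most two, and $H$ does not depend on $\xi$.

\emph{Step one.} Let $\varphi_2$ be the quadratic part of $\varphi$. The cubic part of~\eqref{E1} is
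\[
\sigma\|\varphi_2\|^2+2\varphi_2\langle\varphi_2,\sigma\rangle=0.
\]
In linear coordinates $\eta$ that are orthonormal for $\langle\,,\rangle$, write $\sigma=e\cdot\eta$ and $\varphi_2=\frac12\eta\cdot N\eta$ with $N$ symmetric. Then $(e\cdot\eta)|N\eta|^2+(\eta\cdot N\eta)(Ne\cdot\eta)=0$. Putting $\eta=e$ gives $Ne=0$, and then $N=0$. Therefore
\[
f=\tfrac12\,\xi\cdot H(u)\xi+g_1(u,s)\cdot\xi+g_0(u,s).
\]

\emph{Step two.} Now $Xf$ has degree at most two, with quadratic part $\chi=\frac12\xi\cdot H'\xi+\sigma\,\di_sg_1\cdot\xi$. The entries $G_{22}$, $G_{12}$, $G_{11}$ have degrees at most $0$, $1$, $2$. Put
\[
\Gamma=G_{22}\,\sigma^2-2\sigma\langle\varphi,\chi\rangle+\|\chi\|^2=\sigma^2+\|\sigma\,\rd\varphi-\rd\chi\|^2\ \ge\ \sigma^2.
\]
The entries $D_{22}$, $D_{12}$, $D_{11}$ have degrees at most $1$, $2$, $3$. Their parts of these degrees are $\delta$, $\sigma\delta$, $\sigma^2\delta$, where $\delta=\di_s^2g_1\cdot\xi$. So the cubic part of~\eqref{E0} is $\Gamma\delta=0$, and $g_1$ is affine in $s$.

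\emph{Step three.} It follows that $\chi$, $G_{22}$ and the differential of $\varphi$ along the contact planes do not depend on $s$. Put $j=\di_s^3g_0$ and $\beta=\langle\varphi,\sigma\rangle$. The linear part of $Xf$ is
\[
(\di_ug_1-sH\epsilon)\cdot\xi+\sigma\,\di_sg_0,
\]
and its second derivative in $s$ is $j\sigma$. The entries $D_{22}$, $D_{12}$, $D_{11}$ now have degrees at most $0$, $1$, $2$. By~\eqref{kappa}, their parts of these degrees have $s$-derivatives $j$, $j\sigma$, $j\sigma^2+\kappa\chi$.

We take the $s$-derivative of the quadratic part of~\eqref{E0}, the second $s$-derivative of the constant part of~\eqref{E1}, and the linear part of~\eqref{E1}. These give, in turn,
\[
j\Gamma+\kappa G_{22}\chi=0,\qquad\kappa G_{22}=j\beta,\qquad G_{22}\,\sigma=2\langle\varphi,\chi\rangle.
\]
Hence $j(\Gamma+\beta\chi)=0$. If $\beta=0$, the quadratic form $\Gamma+\beta\chi$ is nonzero because $\Gamma\ge\sigma^2$. If $\beta\ne0$, evaluate it at the vector $\xi_*$ dual to $\rd\varphi$ under $\langle\,,\rangle$. There $\sigma=\beta$, and Euler's identity gives $2\chi=\langle\varphi,\chi\rangle=\frac12G_{22}\beta$. So $\Gamma+\beta\chi>0$ at $\xi_*$. In both cases $j=0$, and then $\kappa=0$.
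\end{proof}

\begin{Proposition}\label{prop:joyce}
Suppose that an open subset of $M$ has a nonsingular ruling with $r\ge1$, and that $f$ is quadratic on the rulings. Then a unitary motion takes $L$ into a Joyce paraboloid.
\end{Proposition}

\begin{proof}
As $p$ is affine in $t$, the set
\[
\Lambda(u)=\{x+\ri y\mid x\in\gamma(u)+E(u),\ y-p\in E(u)^\perp\}
\]
is an affine Lagrangian plane. On it, $h=Xf-y\cdot v$ is a quadratic polynomial, and the part of $L$ over the ruling is open in $\{h=0\}$. On the total space of this family of planes we have $y\cdot\rd x=\rd f-h\,\rd u$, so $\sum\rd y_j\wedge\rd x_j=\rd u\wedge\rd h$.

Write $\Lambda(u)=z_0(u)+U(u)\R^n$ with $U$ unitary. By a $u$-dependent rigid motion of $\R^n$ we can make $U^{-1}U'$ and $U^{-1}z_0'$ purely imaginary. Then $\di_uz=\ri\,U(\Phi\zeta+b)$, with $\Phi$ real symmetric and $b$ real. Computing $\sum\rd y_j\wedge\rd x_j$ from this, as in Lemma~\ref{lem:evolve}, we see that
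\[
h=\tfrac12\,\zeta\cdot\Phi\zeta+b\cdot\zeta+c
\]
for some function $c(u)$. The form $\Phi$ is indefinite, because $h$ is affine along $\ri E^\perp$ and contains the nonzero term $-y\cdot Rt$. The derivative of $h$ along $-\ri n_0$ is identically $1$. So $w=U^{-1}(-\ri n_0)$ satisfies $\Phi w=0$ and $b\cdot w=1$, and $\{h=0\}$ is a graph over a hyperplane.

By~\eqref{HJ}, the quadratic polynomial $h_u-\tau|\nabla h|^2$ vanishes on this graph. So it equals $\ell(u)h$. Under a change of parameter the form $h\,\rd u$ is invariant. Passing to a parameter $\tilde u$ with $\tilde u''=\ell\tilde u'$ makes $\ell=0$. Thus
\begin{gather}\label{Ric}
\Phi'=2\tau\Phi^2,\qquad b'=2\tau\Phi b,\qquad c'=\tau|b|^2.
\end{gather}
By a constant rigid motion of $\zeta$ and an affine change of $u$, we can arrange that
\[
\Phi(0)=\operatorname{diag}(1/a_1,\dots,1/a_m,0,\dots,0),\qquad b(0)=(0,\dots,0,1),\qquad c(0)=0.
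\]
By~\eqref{Ric}, $b$ is constant, $c'=\tau$, and $\Phi$ stays diagonal with nonzero entries $1/(a_j-2c)$. After a unitary motion of $\C^n$ we have $U(0)=I$ and $z_0(0)=0$. Then $U=\operatorname{diag}(\re^{\ri\theta_1},\dots,\re^{\ri\theta_m},1,\dots,1)$ and $z_0=\ri ub$, and~\eqref{ODE} holds. So an open subset of $L$ lies in $J$. As $J$ is closed and analytic, all of $L$ does.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:ruled}$]
Only the last statement remains. If $M$ is complete, then so is $L$. Hence the local isometry $L\to J$ is onto. Let $P$ be the image of $\ri\R^n$ under the linear part of the unitary motion. It contains the vector $w(0)$ above, which lies in $\ker\Phi=\{0\}\times\R^{n-m}$ and has $w_n\ne0$. As in Proposition~\ref{prop:adm}, the projection along $P$ has rank $n+1-\dim(P\cap\Lambda_0(u))$ at the points of $J\cap\Lambda(u)$. This rank is $k$ everywhere, so $P$ is $k$-admissible.
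\end{proof}

\section{Classification results}\label{sec:class}

\begin{Theorem}\label{thm:three}
Let $(M^3,\mu)$ be a twisted-austere pair in $\R^n$. Then exactly one of the following holds:
\begin{enumerate}[$(i)$]\itemsep=0pt
\item $M$ is austere or a cylinder;
\item $(M,\mu)$ is equivalent to an open part of the exceptional pair \eqref{exM}--\eqref{exf} in $\R^4\subseteq\R^n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The two cases exclude each other by Theorem~\ref{thm:ex}. Suppose that $(i)$ fails. Then~\eqref{R} holds. By Theorem~\ref{thm:tri} we may work on an open set having a nonsingular ruling with $r=1$ and $\epsilon\ne0$. The contact planes are lines, and by~\eqref{leaf} the second derivative of $f$ along them is the constant $\lambda=\tan\Theta$. So Proposition~\ref{prop:quad} applies.

\emph{The frame.} Let $\nu(u)$ be orthogonal to $E$, $\gamma'$ and $n_1$. By~\eqref{IIruled}, $A^\nu$ has rank at most one, so it vanishes. Hence $\nu'$ is orthogonal to $E$ and to $v=\gamma'+\rho sn_1$ for every $s$. So the span of $E$, $\gamma'$ and $n_1$ is constant, and we may assume $n=4$. Now $n_0'$ is orthogonal to $E$, and also to $n_1$ because $\kappa=0$. So $n_0$ has constant direction. After a change of the parameter $u$, it is a constant unit vector. Writing $\omega$ for the scalar $\epsilon$, we have
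\begin{gather}\label{frenet}
n_1'=-\rho e_1,\qquad e_1'=\rho n_1+\omega e_2,\qquad e_2'=-\omega e_1,
\end{gather}
and $X=\di_u+\omega(\xi\di_s-s\di_\xi)$, with $\rho\omega\ne0$.

\emph{The quadratic part of $f$.} We now count degrees in $(s,\xi)$ together. Let $Q$ be the homogeneous quadratic part of $f$, and let $b$ be its coefficient of $s\xi$. The coefficient of $\xi^2$ in $XQ$ is $\omega b$. The linear part of~\eqref{E1} is
\begin{gather}\label{E1three}
(1+\lambda^2+b^2)\Big(\omega\xi+\frac{\rho'}\rho s\Big)=2b\,\di_\xi XQ.
\end{gather}
The coefficient of $\xi$ gives $3b^2=1+\lambda^2$. So $b$ is a nonzero constant, and we can write
\[
Q=\tfrac12\lambda(s^2+\xi^2)+bs\eta,\qquad\eta=\xi+a(u)s.
\]
Put $Z=a'-\omega(1+a^2)$. Then $Xs=\omega(\eta-as)$ and $X\eta=a\omega\eta+Zs$, so
\begin{gather*}
XQ=b(\omega\eta^2+Zs^2),\\
XXQ=b\big((\omega'+2a\omega^2)\eta^2+4\omega Zs\eta+(Z'-2a\omega Z)s^2\big).
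\end{gather*}
The coefficient of $s$ in~\eqref{E1three} gives $\rho'=a\omega\rho$. The parts of top degree in~\eqref{GD} are
\begin{align*}
G_{22}&=\tfrac43,& D_{22}&=\tfrac23\lambda+2ab,\\
G_{12}&=\tfrac23\omega\eta,& D_{12}&=2b(a\omega\eta+Zs)-\tfrac23\lambda\omega\eta,\\
G_{11}&=\rho^2s^2+\tfrac43\omega^2\eta^2,& D_{11}&=XXQ+\rho^2s\big((\lambda+ab)s+b\eta\big)-\tfrac43\lambda\omega^2\eta^2.
\end{align*}
The coefficients of $\eta^2$, $s\eta$ and $s^2$ in~\eqref{E0} therefore give
\[
\omega'=-2a\omega^2,\qquad 2\omega Z=-\rho^2,\qquad b(Z'-2a\omega Z)+\tfrac12\rho^2(3\lambda+5ab)=0.
\]
The first two equations and $\rho'=a\omega\rho$ imply $Z'=4a\omega Z$. The third then reads $\frac32\rho^2(\lambda+ab)=0$, so $a$ is constant. But then $Z=-\omega(1+a^2)$, and so $Z'=-2a\omega Z$. As $\omega Z\ne0$, we conclude that $a=0$. Thus
\begin{gather}\label{normal}
\lambda=0,\qquad Q=bs\xi,\qquad 3b^2=1,\qquad\rho^2=2\omega^2,\qquad\omega\text{ is constant}.
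\end{gather}

\emph{Uniqueness.} We can change the sign of $e_2$, of the pair $(u,n_0)$, and of $n_1$, so as to make $b$, $\omega$ and $\rho$ positive. A scaling of the pair makes $\omega=1$. By~\eqref{frenet}, the frame $(n_0,n_1,e_1,e_2)$ is then unique up to an orthogonal map of $\R^4$. Together with $Q$, it determines the directions $\Lambda_0(u)$ of the planes $\Lambda(u)$ in the proof of Proposition~\ref{prop:joyce}. These in turn determine $U$ and $\Phi$, up to a constant orthogonal change of $\zeta$.

In that proof $w$ is now a constant unit vector, since $n_0$ is constant and $\Phi w=0$. Differentiating $h_u-\tau|\nabla h|^2=\ell h$ along $w$ gives $\ell=0$, so~\eqref{Ric} holds in the present parameter. The quadratic part of $h$ is $b(\xi^2-s^2)-\rho s\,(y\cdot n_1)$, which has rank three. So $\ker\Phi=\R w$. By~\eqref{Ric}, $\Phi$ determines $\tau$, and $L$ lies in a translate of
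\[
\Big\{U(u)\zeta+un_0\ \Big|\ \tfrac12\zeta\cdot\Phi(u)\zeta+w\cdot\zeta+\textstyle\int_0^u\tau=0\Big\}.
\]
Thus any two pairs for which $(i)$ fails are, up to equivalence, open parts of one and the same pair. The exceptional pair is such a pair and is complete, which proves $(ii)$.
\end{proof}

The forms $\mu$ that occur in case $(i)$ are described in~\cite[Sections~4 and~5]{IK}. Those sections do not depend on~\cite[Theorem~6.1]{IK}. We now turn to higher dimensions.

\begin{Theorem}\label{thm:complete}
Let $(M^k,\mu)$ be a twisted-austere pair in $\R^n$, with $k\ge4$ and $M$ complete. Assume one of the following:
\begin{enumerate}[$(a)$]\itemsep=0pt
\item $|\Theta|>(k-4)\pi/2$;
\item $k=4$ and every $A^\nu$ is singular;
\item every $A^\nu$ has rank at most two, and $f$ is quadratic on the contact planes.
\end{enumerate}
Then either $M$ splits off $\R^{k-3}$, or $(M,\mu)$ is equivalent to the pair obtained in Proposition~$\ref{prop:adm}$ from a Joyce paraboloid and a $k$-admissible Lagrangian subspace.
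\end{Theorem}

\begin{proof}
We may assume that $M$ is not totally geodesic. Then~\eqref{R} holds in all three cases, by Lemma~\ref{lem:angle}. By Theorem~\ref{thm:tri} we may assume that an open subset has a nonsingular ruling. By completeness, its rulings and contact planes extend to whole affine planes, and $f$ extends to them. By Theorem~\ref{thm:ruled} it is enough to show that $f$ is quadratic on these contact planes, unless $M$ splits off $\R^{k-3}$. In case $(c)$ this is assumed.

Yuan~\cite{Y} proved that a smooth solution of $\vartheta(\Hess f)=\Theta$ on all of $\R^d$ is quadratic if $|\Theta|>(d-2)\pi/2$. Applied to~\eqref{leaf} with $d=k-2$, this settles case $(a)$.

There remains case $(b)$ with $\Theta=0$. Then $f$ is harmonic on the contact planes. If $r=3$, every $2$-plane in a ruling is a contact plane, so the Hessian of $f$ along the ruling vanishes. If $r\le2$ and $\im R^{\rm T}$ is parallel in $E$, then $\ker R$ is constant and $M$ splits off $\R$.

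So we may suppose that $\im R^{\rm T}$ is not parallel in $E$. Fix a generic $u_0$ and a generic vector $n_1\in E(u_0)^\perp$, and extend $n_1$ by parallel transport in $E^\perp$. Then $\epsilon(u_0)\ne0$ and $n_1'\cdot v=0$. Consider the contact plane $\{u=u_0,\ n_1\cdot v=0\}$. By~\eqref{defq}, $q$ is constant on it. So we can choose an isometric complex coordinate $z$ on it with $\sigma+q=|\epsilon|\,t$, where now $t=\Re z$.

The flows of $\di_s$ and $X-\sigma\di_s$ map the level sets of $(u,s)$ isometrically to one another, and $f$ is harmonic on each level set. Hence $\varphi$ and $Xf-\sigma\varphi$ are harmonic. So on our plane $Xf=|\epsilon|(\psi+t\varphi)$ with $\psi$ harmonic. Write $f=\Re F$ there, with $F$ entire. Then $H^2=|F''|^2I$, and~\eqref{E1} becomes
\[
t\big(1+|F''|^2\big)=2\nabla\varphi\cdot\nabla\psi+t|\nabla\varphi|^2+2\varphi\,\di_t\varphi,
\]
with Euclidean gradients. By Proposition~\ref{prop:entire}, $F''$ is constant. Thus $f$ is quadratic on a dense set of contact planes, and hence on all of them.
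\end{proof}

\begin{Remark}\label{rmk:last}
The constant in $(a)$ cannot be lowered. Let $M$ be the product of two catenoids and $\R^{k-4}$, and let $f$ be a quadratic form on the last factor. This gives every angle with $|\Theta|<(k-4)\pi/2$ when $k\ge5$, and $\Theta=0$ when $k=4$. The base does not split off $\R^{k-3}$. It has shape operators of rank four, so it is not ruled.

By Example~\ref{ex:allk}, the second alternative is needed under $(b)$, and under $(c)$ for every $k$. We do not know whether it is needed under $(a)$, because we have not listed the $k$-admissible subspaces for $k\ge4$. We also leave open the classification for $k\ge4$ without completeness, and the case of shape operators of rank four or more.
\end{Remark}

\appendix
\section{Appendix}

\subsection{Spans of quadratic forms of rank two}

The following fact is classical.

\begin{Proposition}\label{prop:linalg}
Let $\mathcal Q\neq0$ be a linear space of real quadratic forms whose nonzero elements all have rank two and signature $(1,1)$. Then the elements of $\mathcal Q$ have a common linear factor, or a common kernel of codimension two.
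\end{Proposition}

\begin{proof}
Each nonzero element is a product of two independent covectors. Fix $ab\in\mathcal Q$, and let $cd\in\mathcal Q$. Since $ab+cd$ does not have rank four, the four covectors are dependent. Suppose that they span a space of dimension three. We may assume that $a$, $b$, $d$ are independent and $c=c_1a+c_2b+c_3d$. In this basis the matrix of $2(ab+t\,cd)$ has determinant $2t^2c_1c_2-2tc_3$. It vanishes for all $t$, so $c$ is a multiple of $a$ or of $b$. Hence $\mathcal Q$ is covered by three subspaces: the forms divisible by $a$, the forms divisible by $b$, and the forms in $a$ and $b$ alone. It therefore lies in one of them.
\end{proof}

\subsection{A functional equation for entire functions}

\begin{Proposition}\label{prop:entire}
Let $a$ be an entire function, let $\varphi$ and $\psi$ be real harmonic functions on $\C$, and put $t=\Re z$. If
\[
t\big(1+|a|^2\big)=2\nabla\varphi\cdot\nabla\psi+t|\nabla\varphi|^2+2\varphi\,\di_t\varphi,
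\]
then $a$ is constant.
\end{Proposition}

\begin{proof}
Write $\varphi=\Re w$ and $\psi=\Re\Psi$ with $w$ and $\Psi$ entire. Clearly $w'\not\equiv0$. With $p=z-ww'$, the equation reads
\[
\Re\big(p+za\,\bar a-(2\Psi'+zw'+w)\,\overline{w'}\,\big)=0.
\]
Let $\mathcal O$ be the space of entire functions. An identity $\sum f_j\bar g_j=0$ among them implies $\sum f_j\otimes\bar g_j=0$ in $\mathcal O\otimes\overline{\mathcal O}$. Using brackets for classes in $\mathcal O/\C w'$, we obtain
\begin{gather}\label{tensor}
[p]\otimes\overline{[1]}+[1]\otimes\overline{[p]}+[za]\otimes\overline{[a]}+[a]\otimes\overline{[za]}=0.
\end{gather}

Suppose first that $w'$ is not constant, so that $[1]\ne0$. We claim that for large $|z|$,
\begin{gather}\label{growth}
|ww'|\le C|z|(1+|w'|).
\end{gather}
If $[1]$ and $[a]$ are independent, then by~\eqref{tensor} their span contains $[za]$ and $[p]$. The first inclusion gives $(z-c_1)a=c_2+c_3w'$, so $a=O(1+|w'|)$, and the second then gives~\eqref{growth}. If they are dependent, then $a=c_1+c_2w'$. By~\eqref{tensor}, $p+\bar c_1za$ is a linear combination of $1$ and $w'$, and again~\eqref{growth} holds.

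By~\eqref{growth}, for large $|z|$ we have $|w'|\le1$ wherever $|w|\ge2C|z|$. Integrating along rays gives $w=O(|z|)$. So $w'$ is constant, a contradiction.

Thus $w'$ is a nonzero constant, and $[1]=0$. If $a$ were not constant, then $[a]\ne0$, and~\eqref{tensor} would give $[za]\in\C[a]$. Then $(z-c_1)a$ would be constant, which is impossible for a nonconstant entire function $a$.
\end{proof}

\end{document}
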